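\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dimh}{dim_H}

\begin{document}

\title{Poissonian cut-outs, connectivity, and accessibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60D05; Secondary 28A80, 60K35, 20F67.}
\keywords{Poissonian cut-out, fractal percolation, local connectivity, mass transport}

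\begin{abstract}
Let $A\subset\R^d$ be the set left uncovered by a scale invariant Poisson process of balls. For every $d\ge2$ and every intensity, the critical one included, we show that a bounded region meets only finitely many components of $A$ of diameter larger than $\eps$, and that all components are locally connected and path connected. If $A$ is not totally disconnected, then it crosses every tube with positive probability, percolates in a slab, and has a finite, non-random number of unbounded components. The proofs rest on an analogue of Dunwoody's accessibility theorem for invariant random convex subsets of hyperbolic space, which requires no independence.
\end{abstract}

\maketitle

\section{Introduction}

A connected component of a closed set $X\subset\R^d$ is \emph{nontrivial} if it has more than one point. Nontrivial components can be badly behaved. There may be uncountably many large ones, as in the product of a Cantor set and an interval, and they need not contain any path. For a random fractal with a connected phase, a basic problem is to decide whether such things happen.

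We solve this problem for the \emph{Poissonian cut-out set}, the continuous counterpart of fractal percolation \cite{Mandelbrot,Zahle}. Write $B(x,r)$ and $U(x,r)$ for closed and open Euclidean balls. Let $d\ge2$, $\gamma>0$, and let $\Gamma$ be a Poisson point process on $\R^d\times(0,\infty)$ with intensity $\gamma\lambda$, where $d\lambda=r^{-d-1}\,dx\,dr$. We think of its points as open balls, and put
\[
A_\delta=\R^d\setminus\bigcup_{(x,r)\in\Gamma,\ r<\delta}U(x,r),\qquad A=A_1 .
\]
The closed sets $A_\delta$ increase as $\delta\downarrow0$, and $A_\delta$ has the law of $\delta A$. Broman and Camia \cite{BC} proved that there is $0<\gamma_c<\infty$ such that $A$ a.s.\ has nontrivial components if $\gamma\le\gamma_c$, and is a.s.\ totally disconnected if $\gamma>\gamma_c$.

In the plane, much is known about the connected phase of such models. For fractal percolation, Chayes, Chayes and Durrett \cite{CCD} established the phase transition. Meester \cite{Meester} showed that only finitely many components cross the unit square, and that crossing by a connected set and crossing by an arc have the same threshold. H\"older curves were studied in \cite{BCJM}, and \cite{KT} is a recent survey. For planar Poissonian models, the unbounded component exists and is unique throughout the connected phase \cite{BC}. For the planar Brownian loop soup, Sheffield and Werner \cite{SW} identified the boundaries of the holes.

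Planar arguments join connected sets by making them cross, which is not possible for $d\ge3$. The usual substitute in percolation theory is to open a small box in which two clusters come close. This fails too, because $A$ still has empty interior after finitely many balls are put back. Branching processes do give information in all dimensions. Chen, Ojala, Rossi and Suomala \cite{CORS} used them to bound the annular porosity of fractal percolation, and hence the dimension of the union of its nontrivial components. They point out in \cite[\S5]{CORS} that Poissonian cut-outs lack the tree structure on which this approach depends.

Here we use a property that cut-outs have and the grid model does not: the measure $\lambda$ is M\"obius invariant. This allows us to treat $A$ like the boundary of a hyperbolic group. Our main results are as follows, with $d\ge2$ arbitrary.

\begin{theorem}\label{thm:finite}
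For any $\gamma>0$, $\eps>0$ and any closed ball $W$, the expected number of components of $A\cap W$ of diameter at least $\eps$ is finite.
\end{theorem}

\begin{theorem}\label{thm:peano}
For any $\gamma>0$, a.s.\ every component of $A$ is locally connected and path connected.
\end{theorem}

Thus $A$ has only countably many nontrivial components, and each bounded one is a continuous image of $[0,1]$.

The next theorem replaces the opening of boxes. A \emph{continuum} is a compact connected set with more than one point. We call it \emph{free} if it lies in $A_\delta$ for some $\delta>0$. Two free continua have the same \emph{type} if some free continuum contains both.

\begin{theorem}\label{thm:gluing}
For any $\gamma>0$ there is a non-random $N=N(d,\gamma)<\infty$ such that a.s.\ there are exactly $N$ types, and for every nonempty connected open set $\Omega\subset\R^d$:
\begin{enumerate}
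\item $\Omega$ contains free continua of every type;
\item any two free continua in $\Omega$ of the same type are contained in a free continuum lying in $\Omega$.
\end{enumerate}
\end{theorem}

Clearly $N\ge1$ if and only if $\gamma\le\gamma_c$.

\begin{theorem}\label{thm:unbounded}
Let $0<\gamma\le\gamma_c$.
\begin{enumerate}
\item If $\Omega$ is open and connected and $\Omega_1,\Omega_2\subset\Omega$ are open and nonempty, then with positive probability $A\cap\Omega$ contains a path from $\Omega_1$ to $\Omega_2$.
\item A.s.\ $A$ has exactly $N$ unbounded components. For some $t=t(d,\gamma)$, each of them has an unbounded connected subset in the slab $\R^2\times[-t,t]^{d-2}$.
\end{enumerate}
\end{theorem}

In particular, nontrivial components, paths, crossings of boxes of any shape, unbounded components and percolation in slabs all have the threshold $\gamma_c$, and all occur at $\gamma_c$. We have not found Theorems \ref{thm:finite}--\ref{thm:gluing}, or the finiteness in Theorem \ref{thm:unbounded}, in the literature for any $d\ge3$. We expect that $N=1$ whenever $\gamma\le\gamma_c$, but we do not prove this in general; see Section \ref{sec:remarks}.

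All of these results come from one statement about the hyperbolic space $\HH=\HH^{d+1}$. For $Z\subset\HH$, let $\partial Z$ be the set of its accumulation points on the sphere at infinity $\partial\HH$. For a continuum $C\subset\partial\HH$, let $\conv(C)\subset\HH$ be its closed convex hull.

\begin{theorem}\label{thm:convex}
Let $\mathcal Z$ be a random countable family of nonempty closed convex subsets of $\HH$ with isometry invariant law. Suppose that every bounded set meets finitely many members of $\mathcal Z$ in expectation. Then for every bounded $P\subset\HH$, the expected number of pairs $(Z,C)$ such that $Z\in\mathcal Z$, $C$ is a nontrivial component of $\partial Z$, and $\conv(C)\cap P\ne\varnothing$, is finite.
\end{theorem}

For the boundary of a hyperbolic group, the corresponding finiteness follows from Dunwoody's accessibility theorem \cite{Dunwoody}. Our proof borrows the idea of his counting of tracks, and the uncrossing of minimal cuts from \cite{GH,DD}. Lazarovich's volume bound for hyperbolic groups \cite{Lazarovich} is close in spirit.

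Section \ref{sec:prel} collects background and explains how cut-out sets give rise to convex sets. Theorems \ref{thm:finite}--\ref{thm:convex} are proved in Section \ref{sec:proofs}. Section \ref{sec:general} treats cut-outs that are not Poissonian, and Section \ref{sec:remarks} contains remarks and open problems.

\section{Preliminaries}\label{sec:prel}

\subsection{Continua}

We use the following classical facts, see \cite{Kuratowski}.
\begin{itemize}
\item[(T1)] Two components of a compact metric space can be separated by a partition of the space into two compact sets.
\item[(T2)] If a closed connected set $C\subset\R^d$ is not contained in the interior of a closed ball $W$, then every component of $C\cap W$ meets the boundary of $W$.
\item[(T3)] A space in which every point has arbitrarily small connected neighbourhoods is locally connected. In a locally connected complete metric space, connected open sets are path connected.
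\end{itemize}
We also need a simple observation.
\begin{itemize}
\item[(T4)] Let $C\subset\R^d$ be closed, connected and locally connected, and let $K\subset C\cap U(0,R)$ be compact and nonempty. Then only finitely many components of $C\setminus K$ leave $U(0,R)$, and each of these meets the sphere $|x|=R$. Hence every unbounded subset of $C$ meets an unbounded component of $C\setminus K$.
\end{itemize}
Indeed, the components of $C\setminus K$ are open in $C$, so each has a limit point in $K$. They form a disjoint open cover of the compact set $C\cap\{|x|=R\}$.

\subsection{Hyperbolic space and mass transport}

We write $\dist$ for the hyperbolic distance. Let $C\subset\partial\HH$ be a continuum, $p\in\conv(C)$ and $\xi_0\in C$. The rays from $p$ to points of $C$ lie in $\conv(C)$. Seen from $p$, the set $C$ is not contained in an open hemisphere. As it is connected,
\begin{equation}\label{eq:angles}
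\text{the angle }\angle_p(\xi_0,\xi),\ \xi\in C,\text{ takes every value in }[0,\pi/2].
\end{equation}

Fix a discrete cocompact group $G$ of isometries of $\HH$, which exists by \cite{Borel}, and a point $o$ with trivial stabilizer. The points of $V=Go$ are called \emph{vertices}. Fix $a$ such that every point of $\HH$ is within distance $a$ of a vertex, and put
\[
H(C)=\{v\in V:\dist(v,\conv(C))\le a\}.
\]
Suppose that each $v\in V$ sends a random mass $f(v,w)\ge0$ to each $w\in V$, and that $\EE f(gv,gw)=\EE f(v,w)$ for $g\in G$. Then
\begin{equation}\label{eq:mtp}
\EE\sum_{w\in V}f(o,w)=\EE\sum_{v\in V}f(v,o),
\end{equation}
since $\EE f(o,go)=\EE f(g^{-1}o,o)$. This is the \emph{mass transport principle} \cite{BLPS}. All probability spaces are assumed complete, so that analytic sets are measurable.

\subsection{Cut-outs that give rise to convex sets}\label{sub:cells}

In the upper half-space model, $\partial\HH=\R^d\cup\{\infty\}$ and each sphere in $\R^d$ bounds a hyperplane of $\HH$. Under this correspondence $\lambda$ is the isometry invariant measure on hyperplanes. Thus the spheres of $\Gamma$ have a M\"obius invariant law and define the Poisson hyperplane tessellation of $\HH$; see \cite{BJST,BGR} for related work on this tessellation.

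A \emph{cell} is a choice of one closed half-space for each hyperplane of $\Gamma$, such that the intersection $Z$ of these half-spaces is nonempty. Different choices count as different cells. The set $Z$ is closed and convex, and $\partial Z$ is the intersection of the chosen closed sides of the spheres. The number $n$ of hyperplanes meeting a given hyperbolic ball is a Poisson variable, and at most $2^n$ cells meet that ball. So the family of all cells satisfies the assumptions of Theorem \ref{thm:convex}.

We will use the Mecke formula \cite[Theorem 4.1]{LP}: for measurable $f\ge0$,
\begin{equation}\label{eq:mecke}
\EE\sum_{b\in\Gamma}f(b,\Gamma\setminus\{b\})=\gamma\int\EE f(b,\Gamma)\,d\lambda(b).
\end{equation}

\section{Proofs of Theorems \ref{thm:finite}--\ref{thm:convex}}\label{sec:proofs}

\subsection{Outline of the method}

We prove Theorem \ref{thm:convex} first. We separate the components of $\partial Z$ by a nested, invariant family of finite cuts. These cuts break the hull of each component into finite pieces. Since the hull of a continuum grows exponentially, mass transport shows that three pieces come together near at least half of its vertices. Since the cuts are nested, this can happen for only boundedly many hulls at any one place.

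Theorems \ref{thm:finite} and \ref{thm:peano} follow quickly, and they show that there are only countably many types. A connected group cannot move a point through a countable orbit, and this forces each type to be spread homogeneously in space. A renormalization then gives every type a definite density, which yields Theorem \ref{thm:gluing}. After that, classical percolation arguments become available and give Theorem \ref{thm:unbounded}.

\subsection{Preparations}

Let $Z\subset\HH$ be nonempty, closed and convex. Let $V_Z$ be the set of vertices within distance $a$ of $Z$, and join two of them by an edge if their distance is at most $3a$. Note that $H(C)\subset V_Z$ for every continuum $C\subset\partial Z$. Every geodesic segment or ray in $Z$ is \emph{shadowed} by a walk in this graph: take points along it at most $a$ apart, and any vertex within distance $a$ of each. In particular the graph is connected.

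A \emph{cut} is a partition of $V_Z$ into two \emph{sides} $S$, $S^c$, joined by only finitely many edges. These are the edges of the cut. We say that a subset of $\partial Z$ \emph{lies in} $S$ if it is contained in $\partial S$.

\begin{lemma}\label{lem:cuts}
\begin{enumerate}
\item For every cut, $\partial Z$ is the disjoint union of the compact sets $\partial S$ and $\partial S^c$. Any two components of $\partial Z$ lie in different sides of some cut.
\item For each $k$ there is $\rho(k)<\infty$, independent of $Z$, with the following property. If $C\subset\partial Z$ is a continuum and a cut with at most $k$ edges separates $v\in H(C)$ from $C$, then both ends of some edge of the cut are within distance $\rho(k)$ of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\partial S\cup\partial S^c=\partial Z$. Suppose that $v_j\in S$ and $w_j\in S^c$ converge to the same point of $\partial Z$. The segments joining their nearest points in $Z$ lie in $Z$ and leave every bounded set. Their shadows eventually avoid the edges of the cut, which is impossible.

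Given two components, separate them by a partition of $\partial Z$ into compact sets $P_1,P_2$. In the ball model, let $S$ consist of the $v\in V_Z$ that are closer to $P_1$ than to $P_2$ in the Euclidean metric. Infinitely many edges between $S$ and $S^c$ would accumulate at a point of $\partial Z$ equidistant from $P_1$ and $P_2$. There is no such point, so $S$ defines the required cut.

(2) Take $p\in\conv(C)$ within distance $a$ of $v$. By \eqref{eq:angles}, there are $k+1$ rays from $p$ to $C$ with mutual angles at least $\pi/(2k)$. Shadow them by walks starting at $v$. Each walk uses an edge of the cut, so two of them use the same edge. Its ends are within distance $a$ of two of the rays, which bounds their distance from $p$ in terms of $k$.
\end{proof}

Give the edges independent weights, uniform in $[1,2]$, and let $w(S)$ be the total weight of the cut with side $S$. Almost surely distinct cuts have distinct weights, and we assume this from now on. Two cuts are \emph{nested} if some side of one is disjoint from some side of the other.

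\begin{lemma}\label{lem:nested}
Among the cuts separating two given nontrivial components of $\partial Z$, there is a unique one of least weight. Call the cuts arising in this way \emph{optimal}. Any two optimal cuts are nested.
\end{lemma}

\begin{proof}
Let $S_j$ be a minimizing sequence, with $C$ lying in $S_j$ and $C'$ in $S_j^c$. For some $k$, all these cuts have at most $k$ edges. Along a subsequence, $S_j$ converges pointwise to a set $S$, and $w(S)\le\lim w(S_j)$ by Fatou's lemma. Suppose that $C$ lies in $S^c$. Then $S^c$ contains $k+1$ vertices of $H(C)$ with mutual distances greater than $2\rho(k)$. For large $j$ these belong to $S_j^c$, so Lemma \ref{lem:cuts}(2) gives $k+1$ distinct edges of that cut, a contradiction. Thus $C$ lies in $S$, and similarly $C'$ lies in $S^c$. This proves existence, and uniqueness holds as the weights are distinct.

Let $S$ be optimal for $C,C'$ and $T$ for $D,D'$. Suppose that the four corners
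\[
Q_1=S\cap T,\quad Q_2=S\cap T^c,\quad Q_3=S^c\cap T^c,\quad Q_4=S^c\cap T
\]
are nonempty. Comparing edge by edge gives
\begin{equation}\label{eq:submod}
w(Q_i)+w(Q_{i+2})\le w(S)+w(T),\qquad i=1,2.
\end{equation}
A corner in which $C$ or $C'$ lies separates $C$ from $C'$, so its weight exceeds $w(S)$. Likewise, a corner in which $D$ or $D'$ lies has weight greater than $w(T)$. By \eqref{eq:submod}, neither $D$ nor $D'$ lies in a corner opposite to that of $C$ or $C'$.

If $C,C'$ were in the same side of $T$, the two opposite corners would make up the other side of $T$, and one of $D,D'$ lies there. So $C,C'$ occupy one pair of opposite corners, and $D,D'$ occupy the other. But then $\sum_iw(Q_i)>2w(S)+2w(T)$, contradicting \eqref{eq:submod}.
\end{proof}

The next lemma expresses the exponential growth of hulls.

\begin{lemma}\label{lem:growth}
There are $R<\infty$ and a $G$-equivariant rule assigning to each finite $F\subset V$ a set $F^*\subset V$ with $\#F^*\le\frac12\#F$, such that the following holds. Let $C\subset\partial\HH$ be a continuum and $v\in H(C)$. If the points of $H(C)$ within distance $R$ of $v$ are covered by two finite sets $F_1,F_2\subset V$, then $v\in F_1^*\cup F_2^*$.
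\end{lemma}

\begin{proof}
For $\xi\in\partial\HH$, let $\varphi_\xi$ move every point a distance $\ell$ towards $\xi$, where $\ell$ is chosen below. In the upper half-space model with $\xi=\infty$ we have $\varphi_\xi(x,h)=(x,e^\ell h)$, so $\varphi_\xi$ is $1$-Lipschitz. If $p=(0,1)$, $\dist(p,q)=\ell$ and $\angle_p(q,\xi)=\theta$, then $q=(x,h)$ with
\[
|x|\le\cot(\theta/2),\qquad (e^\ell h)^{-1}=\sin^2(\theta/2)+e^{-2\ell}\cos^2(\theta/2).
\]
Hence there is $a_0$, independent of $\ell$, such that
\begin{equation}\label{eq:return}
\dist(\varphi_\xi(q),p)\le a_0\quad\text{if }\dist(p,q)=\ell\text{ and }\angle_p(q,\xi)\ge\pi/16 .
\end{equation}
Let $m$ be twice the largest number of vertices in a closed ball of radius $a_0+2a$. Fix $\ell$ so large that two points at distance $\ell$ from $p$, seen from $p$ at an angle of at least $\pi/(8m)$, are more than $2a$ apart.

Let $F^*$ be the set of $v\in V$ such that, for every $\xi$, at least $m$ points $w\in F$ satisfy $\dist(\varphi_\xi(w),v)\le a_0+2a$. Counting such pairs $(v,w)$ for one fixed $\xi$ gives $\#F^*\le\frac12\#F$.

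Let $C,v,F_1,F_2$ be as in the statement. Take $\xi_0\in C$, and $p\in\conv(C)$ within distance $a$ of $v$. For $1\le i\le4m$, use \eqref{eq:angles} to find $\xi_i\in C$ with $\angle_p(\xi_0,\xi_i)=i\pi/(8m)$. Let $w_i$ be a vertex within distance $a$ of $\varphi_{\xi_i}(p)$. The $w_i$ are distinct points of $H(C)$ within distance $R:=\ell+2a$ of $v$. So one of the two sets, say $F_1$, contains at least $2m$ of them. For any $\xi$, at most $m$ indices satisfy $\angle_p(\xi_i,\xi)<\pi/16$. For the others, \eqref{eq:return} gives $\dist(\varphi_\xi(w_i),v)\le a_0+2a$. Thus $v\in F_1^*$.
\end{proof}

\subsection{Finiteness and local connectivity}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $\Lambda$ be the set of vertices within distance $R$ of $o$, and let $I=\EE\#\{Z\in\mathcal Z:o\in V_Z\}<\infty$. Below, $C$ always denotes a nontrivial component of $\partial Z$. By invariance it suffices to prove
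\begin{equation}\label{eq:main}
\EE\#\{(Z,C):o\in H(C)\}\le2(\#\Lambda)^3I.
\end{equation}
Choose the edge weights independently for each $Z\in\mathcal Z$. Fix $k$, and let $\NN_k=\NN_k(Z)$ consist of the optimal cuts for which the set of endpoints of edges has diameter at most $k$. The number of edges of such a cut is bounded in terms of $k$. By Lemma \ref{lem:cuts}(2), there is a constant $\rho_k$ such that
\begin{equation}\label{eq:near}
\begin{gathered}
\text{a cut in $\NN_k$ separating $v\in H(C)$ from $C$}\\
\text{has all its edges within distance $\rho_k$ of $v$.}
\end{gathered}
\end{equation}

Put two nontrivial components of $\partial Z$ into the same \emph{block} if no cut in $\NN_k$ separates them. For a block $\KK$, let $H(\KK)=\bigcup_{C\in\KK}H(C)$, and set
\[
n_k=\#\{(Z,\KK):o\in H(\KK)\}.
\]
A block is determined by the cuts in $\NN_k$ that separate it from $o$. By \eqref{eq:near}, the contribution of each $Z$ to $n_k$ is therefore bounded by a constant depending on $k$. Thus $\EE n_k<\infty$.

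Fix $Z$ and a block $\KK$. The \emph{far side} of a cut in $\NN_k$ is the side in which the members of $\KK$ do not lie. Two far sides cannot cover $V_Z$, so by Lemma \ref{lem:nested} they are disjoint or one contains the other. By \eqref{eq:near}, a vertex $v\in H(\KK)$ belongs to only finitely many far sides. If it belongs to none, its \emph{piece} is $\{v\}$. Otherwise its piece is $S\cap H(\KK)$, where $S$ is the largest far side containing $v$. The pieces partition $H(\KK)$, and they are finite by \eqref{eq:near}. Two vertices of $H(\KK)$ in a common far side are in the same piece.

Three given vertices can be in three different pieces for at most one block of $Z$. Indeed, any two blocks are separated by a cut in $\NN_k$. One side of this cut contains two of the three vertices, and it is the far side for one of the two blocks. It follows that the expected number of pairs $(Z,\KK)$ counted by $n_k$ for which $\Lambda$ meets at least three pieces is at most $(\#\Lambda)^3I$.

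For each of the remaining pairs, Lemma \ref{lem:growth} gives a piece $F$ with $o\in F^*$. Define a mass transport as follows: for every $(Z,\KK)$ and every piece $F$, each $v\in F^*$ spreads a unit of mass evenly over $F$. Then $o$ sends at least one unit for each remaining pair. It receives at most $\frac12n_k$, because $\#F^*\le\frac12\#F$. By \eqref{eq:mtp},
\[
\EE n_k\le(\#\Lambda)^3I+\tfrac12\EE n_k ,
\]
and so $\EE n_k\le2(\#\Lambda)^3I$. Any finitely many nontrivial components of $\partial Z$ are in different blocks once $k$ is large. Fatou's lemma now gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Let $r_0$ be the radius of $W$ and $J=B(0,1)\times[r_0,2r_0]$. For $b=(x,r)\in J$, put $\delta_b=r/r_0\ge1$ and $X_b=A_{\delta_b}\cap B(x,r)$. Let $n_b$ be the number of components of $X_b$ of diameter at least $\eps\delta_b$. By scaling, $\EE n_b$ is the expectation that we want to bound.

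Let $E_b$ be the event that no sphere of $\Gamma$ of radius at least $\delta_b$ meets $B(x,r)$. The centres of the spheres of radius $t$ meeting this ball have volume $O(t^{d-1})$ as $t\to\infty$, so $\PP(E_b)>0$. This probability does not depend on $b$, and $E_b$ is independent of $n_b$.

Suppose that $b\in\Gamma\cap J$, and that $E_b$ holds and $n_b>0$ for the configuration $\Gamma\setminus\{b\}$. Choose the inside of the sphere $b$ and the outside of all other spheres of radius less than $\delta_b$. For the remaining spheres, choose the side containing $B(x,r)$. The chosen closed sides intersect in $X_b$. The corresponding half-spaces all contain a geodesic joining two points of $X_b$, so they define a cell $Z_b$ with $\partial Z_b=X_b$. Different $b,b'$ give different cells, for otherwise each of the two open balls would contain the closure of the other.

The hull of each component counted by $n_b$ meets the compact subset $B(0,1+2r_0)\times[\eps/2,2r_0]$ of $\HH$. By \eqref{eq:mecke} and Theorem \ref{thm:convex}, applied to the family of cells,
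\[
\gamma\int_J\PP(E_b)\,\EE n_b\,d\lambda(b)<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peano}]
Almost surely, the finiteness in Theorem \ref{thm:finite} holds for all $\eps$ and all rational balls, that is, balls with rational centre and radius. Let $C$ be a nontrivial component of $A$ and $x\in C$. Let $W$ be a small rational closed ball with $x$ in its interior. The components of $C\cap W$ are components of $A\cap W$, and by (T2) they all reach the boundary of $W$. So only finitely many of them come close to $x$. As they are compact and disjoint, the one containing $x$ is a neighbourhood of $x$ in $C$. The theorem follows from (T3).
\end{proof}

\subsection{Gluing}

Let $\Omega$ be open. Call two free continua in $\Omega$ equivalent if a free continuum in $\Omega$ contains both, and let $\CS(\Omega)$ be the set of equivalence classes. Free continua that intersect are equivalent. Freeness and equivalence in $\Omega$ depend only on the balls contained in $\Omega$, and for any $\delta>0$ they do not depend on the balls of radius at least $\delta$. The main step concerns the half-space $\R^d_+=\{x:x_d>0\}$.

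\begin{proposition}\label{prop:half}
Almost surely $\CS(\R^d_+)$ is finite, and every class has a member in every nonempty open subset of $\R^d_+$.
\end{proposition}

\begin{proof}
Throughout, equivalence is taken in $\R^d_+$.

\emph{Step 1: seeds.} For an open ball $W$, let $\FF_W$ be generated by the balls of $\Gamma$ contained in $W$. Take $\delta>0$, a closed ball $W_0$ whose $2\delta$-neighbourhood lies in $W$, and two disjoint closed balls. Let $K$ be the component of $A_\delta\cap W_0$ meeting both of these if there is exactly one such component, and let $K=\varnothing$ otherwise. We call $K$ a \emph{seed in $W$}. It is $\FF_W$-measurable.

A seed is \emph{basic} if all its data are rational and $\overline W\subset\R^d_+$. There are countably many basic seeds. By Theorem \ref{thm:finite}, every nontrivial component of $A_\delta\cap W_0$ is the only one joining some pair of rational balls. Hence, by (T2), a.s.\ every free continuum meeting a rational ball $W$ with $\overline W\subset\R^d_+$ intersects a basic seed in $W$.

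For $z\in\R^d_+$ and $n\ge1$, put $r=100^{-n}z_d$ and $D(z,n)=U(z,4r)$. A \emph{$(z,n)$-crossing} is a continuum in $A_r\cap B(z,2r)$ that meets both $B(z,r)$ and the boundary of $B(z,2r)$. Let $Y(z,n)$ count the components of $A_r\cap B(z,2r)$ that are crossings. It is $\FF_{D(z,n)}$-measurable. By scaling and Theorem \ref{thm:finite}, $M=\EE Y(z,n)$ is finite and does not depend on $(z,n)$.

Let $K$ be a seed in $W\subset\R^d_+$, and suppose that $D=D(z,n)$ is disjoint from $W$. Let $\chi_K(z,n)$ be the indicator of the event that $K$ is equivalent to a $(z,n)$-crossing, and put
\[
q_K(z,n)=\EE\big(\chi_K(z,n)\mid\FF_W\big).
\]
We use the jointly measurable version obtained by integrating out the other balls.

\emph{Step 2: locality.} Condition on the balls contained in $W$ or in $D$. For every $\delta>0$, the variable $\chi_K(z,n)$ is unaffected by the remaining balls of radius at least $\delta$. By Kolmogorov's zero-one law,
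\begin{equation}\label{eq:local}
\chi_K(z,n)\text{ is a.s.\ equal to an $\FF_W\vee\FF_D$-measurable variable.}
\end{equation}
In the same way, the equivalence of seeds $K$ in $W$ and $K'$ in $W'$ is a.s.\ determined by $\FF_W\vee\FF_{W'}$.

Let $\mathcal G$ be generated by all balls not contained in $D$, and consider seeds in balls disjoint from $D$. Their equivalences are $\mathcal G$-measurable, and \eqref{eq:local} gives $q_K(z,n)=\EE(\chi_K(z,n)\mid\mathcal G)$. Equivalent seeds have the same $\chi$, while for inequivalent ones the sum of the $\chi$ is at most $Y(z,n)$. Therefore, a.s.,
\begin{align}
q_K(z,n)&=q_{K'}(z,n)&&\text{if $K,K'$ are equivalent},\label{eq:consistent}\\
\sum_iq_{K_i}(z,n)&\le M&&\text{if the $K_i$ are pairwise inequivalent}.\label{eq:sum}
\end{align}
By Fubini's theorem, a.s.\ these relations hold for all basic seeds, all $n$, and almost all $z$ for which the terms are defined.

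\emph{Step 3: homogeneity.} Let $c$ be a class. If $n$ is large, then for each $z$ some member of $c$ is not contained in $\overline{D(z,n)}$, so $c$ contains a basic seed in a ball disjoint from $D(z,n)$. For every $n$ with this property, \eqref{eq:consistent} lets us patch the functions $q_K(\cdot,n)$, $K\in c$, into one function $q_c(\cdot,n)\in L^1_{\mathrm{loc}}(\R^d_+)$. We claim that, a.s.,
\begin{equation}\label{eq:constant}
\text{for every class $c$ and all large $n$, $q_c(\cdot,n)$ is a.e.\ constant.}
\end{equation}

The class $c$ contains basic seeds $K_1,\dots,K_4$ in balls $W_1,\dots,W_4$ with disjoint closures. For large $n$, no $D(z,n)$ meets two of these balls. Restrict $q_{K_1}(\cdot,n)$ and $q_{K_2}(\cdot,n)$ to the set of $z$ for which $D(z,n)$ misses $W_1\cup W_2$. For fixed seeds, these restrictions are independent random elements of a separable metric space. So a.s.\ they can agree only if their common value is one of the countably many atoms of the first. The same applies to $K_3,K_4$, and the two sets of $z$ cover $\R^d_+$. There are only countably many choices of seeds. Hence a.s., for every $c$ and all large $n$, the function $q_c(\cdot,n)$ lies in a non-random countable set. Discarding the values that have probability zero, we see that it lies in
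\[
\mathcal Q_n=\{f:\PP(f=q_c(\cdot,n)\text{ for some class }c)>0\}.
\]
This set is countable, since it consists of the atoms of countably many random variables.

Let $g(x)=tx+y$, with $t>0$ and $y_d=0$. This map preserves the law of $\Gamma$, takes seeds to seeds, and takes $D(z,n)$ to $D(gz,n)$. Since \eqref{eq:consistent} holds for arbitrary seeds, replacing the basic seeds by their images under $g$ a.s.\ leaves the functions $q_c$ unchanged. Thus $f\circ g\in\mathcal Q_n$ whenever $f\in\mathcal Q_n$. The maps $g$ form a connected group, and $g\mapsto f\circ g$ is continuous in $L^1_{\mathrm{loc}}$. The orbit of $f$ is then a countable connected metric space, hence a single point. As the group is transitive on $\R^d_+$, $f$ is a.e.\ constant. This proves \eqref{eq:constant}.

\emph{Step 4: a lower bound.} We now use a standard renormalization, of the kind behind the discontinuity results of \cite{CCD,BC}. Fix a basic seed $K$ in $W$ and condition on $\FF_W$, with $K\neq\varnothing$. Consider only pairs $(z,n)$ with $D(z,n)\cap W=\varnothing$. By \eqref{eq:constant}, \eqref{eq:local} and Fubini's theorem, there are $n_0$ and numbers $q(n)$ such that almost every $z$ is \emph{regular} in the following sense: for $n\ge n_0$, the variable $\chi_K(z,n)$ has mean $q(n)$ and is a.s.\ determined by the balls in $D(z,n)$. For regular points, these variables are independent when the balls $D$ are disjoint.

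Let $z$ be regular, $n\ge n_0$ and $r=100^{-n}z_d$. Consider the spheres of radii $4r/3$ and $5r/3$ about $z$. For each, choose a set of at most $L=L(d)$ regular points at Hausdorff distance at most $r/200$ from it. A $(z,n)$-crossing meets both spheres. By (T2), it contains a $(z',n+1)$-crossing and a $(z'',n+1)$-crossing, with $z'$ in the first set and $z''$ in the second. The balls $D(z',n+1)$ and $D(z'',n+1)$ are disjoint subsets of $D(z,n)$. Hence
\[
L^2q(n)\le\big(L^2q(n+1)\big)^2 .
\]
Iterating this, we find that either
\begin{equation}\label{eq:lower}
q(n)>\frac1{2L^2}\quad\text{for all large }n,
\end{equation}
or $q(n)=0$ for all $n\ge n_0$.

If a member of the class of $K$ has a point $x\notin\overline W$, then for all large $n$ we have $\chi_K(z,n)=1$ on a neighbourhood of $x$. So in the second case, a.s.\ all members of the class lie in $\overline W$.

In the first case, let $W'\subset\R^d_+$ be a rational ball disjoint from $W$. For large $n$ it contains as many disjoint balls $D(z,n)$ with regular centres as we wish. By independence and \eqref{eq:lower}, a.s.\ the class of $K$ has a member in $W'$.

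\emph{Step 5: conclusion.} Every class contains basic seeds in two balls with disjoint closures, each too small to contain all members of the class. Both seeds satisfy \eqref{eq:lower}. Every nonempty open set contains a rational ball disjoint from one of the two balls, and this gives the second assertion. Given $j$ distinct classes, take such a seed in each. Then \eqref{eq:sum} and \eqref{eq:lower}, for large $n$ and a suitable $z$, give $j\le2L^2M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
By the zero-one law, $\#\CS(\R^d_+)$ is a.s.\ a constant $N$, which is finite by Proposition \ref{prop:half}. A M\"obius map from $\R^d_+$ onto a ball preserves the law of the spheres of $\Gamma$. Near any compact subset, it and its inverse take small balls to small balls, so it preserves freeness. Hence, a.s., Proposition \ref{prop:half} holds with every rational open ball $W$ in place of $\R^d_+$, and $\#\CS(W)=N$.

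For rational balls $W\subset W'$, the natural map $\CS(W)\to\CS(W')$ is thus a surjection between sets of $N$ elements, and so a bijection. Letting $W'$ exhaust $\R^d$, we see that $\CS(W)\to\CS(\R^d)$ is a bijection.

Let $\Omega$ be nonempty, open and connected. Two intersecting rational balls in $\Omega$ contain a common rational ball, so their classes have the same image in $\CS(\Omega)$. By connectedness, all rational balls $W\subset\Omega$ give the same image, and by (T2) this image is all of $\CS(\Omega)$. Thus $\CS(W)\to\CS(\Omega)$ is onto, and its composition with $\CS(\Omega)\to\CS(\R^d)$ is a bijection. The latter map is therefore a bijection, which is the statement of the theorem.
\end{proof}

\subsection{Unbounded components}

\begin{proof}[Proof of Theorem \ref{thm:unbounded}]
For $0<\delta<1$ and $R>0$, let $A'=A'(\delta,R)$ be the cut-out set obtained after discarding the balls of radius in $[\delta,1)$ that meet $B(0,R)$. Such balls form a set of finite $\lambda$-measure, so every almost sure property of $A$ also holds a.s.\ for $A'$. Moreover,
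\[
A\cup\big(A_\delta\cap B(0,R)\big)\subset A'\subset A\cup B(0,R+2).
\]

(1) By Theorem \ref{thm:gluing}, a.s.\ some free continuum in $\Omega$ meets $\Omega_1$ and $\Omega_2$. For suitable $\delta$ and $R$, it lies in $A'$ with positive probability. So with positive probability $A$ contains such a continuum. Theorem \ref{thm:peano} and (T3) then give a path in $A\cap\Omega$.

(2) By Theorem \ref{thm:peano}, all continua in one component of $A$ have the same type. We show that each type has exactly one unbounded component.

\emph{Existence.} For $z\in\Z^2\times\{0\}^{d-2}$, choose $N$ seeds in $U(z,\frac12)$ representing the classes of $\CS(U(z,\frac12))$. We use the same rule for every $z$, depending only on the balls in $U(z,\frac12)$. Call an edge $\{z,z+e_i\}$ of this lattice \emph{good} if the seeds at its two ends can be matched so that matched seeds lie in one component of $A_\delta\cap B(z,2)$. By Theorem \ref{thm:gluing}, the probability of this tends to $1$ as $\delta\to0$. For $\delta\le1$, the event depends only on the balls contained in $U(z,4)$.

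By \cite{LSS}, an edge process with a fixed range of dependence and marginals close enough to $1$ dominates supercritical Bernoulli percolation. So for small $\delta$ there is a.s.\ an infinite path of good edges. Along it we obtain an unbounded connected subset of $A_\delta\cap(\R^2\times[-2,2]^{d-2})$ of each type. After scaling, we get the same for $A$, with $t=2/\delta$.

\emph{There are no trifurcations.} The rest of the proof adapts the arguments of Burton and Keane \cite{BK} and Newman and Schulman \cite{NS}. Call $z$ an \emph{$s$-trifurcation} if $A\cap B(z,s)$ has a component $K_z$ such that $C\setminus K_z$ has at least three unbounded components, where $C$ is the component of $A$ containing $K_z$. We claim that this has probability zero.

Let $u$ be large. Choose one set $K_z$ for each $s$-trifurcation $z\in3s\Z^d\cap B(0,u-s-2)$, and suppose that a component $C$ contains $j\ge1$ of these sets. Form a graph whose nodes are these $j$ sets and the components $O$ of $C\setminus\bigcup K_z$, with $O$ joined to $K_z$ if $\overline O$ meets $K_z$. This graph is connected, because $C$ is connected and locally connected. Mark the unbounded $O$. By (T4), there are finitely many marked nodes, and each $K_z$ separates three of them from one another. In a minimal subtree containing the marked nodes, all leaves are marked and each $K_z$ has degree at least three. So there are more than $j$ marked nodes.

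Cover the sphere $|x|=u$ by $O(u^{d-1})$ balls $B(y,\frac12)$ centred on it. Each marked $O$ meets one of them, and by (T2) it contains a component of $A\cap B(y,1)$ of diameter at least $\frac12$. By Theorem \ref{thm:finite}, the expected number of the trifurcations under consideration is $O(u^{d-1})$. The number of candidates $z$ is of order $u^d$, so the claim follows by stationarity.

\emph{Uniqueness within a type.} Suppose that with positive probability three unbounded components $C_1,C_2,C_3$ have the same type. For suitable $\delta$ and $R$, with positive probability they lie in one component $C'$ of $A'$. As $C'$ is locally connected and path connected, the compact set $C'\cap B(0,R+2)$ lies in a single component $K$ of $A'\cap B(0,s)$ for some integer $s$. Then $C'\setminus K\subset A$. By (T4), each $C_i$ meets an unbounded component of $C'\setminus K$, and hence contains it. So $0$ is an $s$-trifurcation for $A'$, a contradiction.

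The number of unbounded components is thus at most $2N$. By ergodicity it is a.s.\ constant, and so it is the same for $A$ and $A'$. By (T4), each unbounded component of $A'$ contains an unbounded component of $A$. Therefore it contains exactly one. If two unbounded components of $A$ had the same type, this would fail for some rational $\delta$ and $R$.
\end{proof}

\section{Generalizations}\label{sec:general}

Theorem \ref{thm:convex} uses no independence, so it applies to M\"obius invariant cut-outs of any kind. It also shows that their components are homogeneous with respect to dimension.

Work in the ball model, with centre $o$. Let $\Sigma$ be a point process of hyperplanes with isometry invariant law. Almost surely no hyperplane passes through $o$, so each one cuts off an open cap of $\partial\HH$ smaller than a hemisphere. Let $A_\Sigma$ be the set that remains when all these caps are removed.

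\begin{theorem}\label{thm:general}
Suppose that the number of hyperplanes of $\Sigma$ meeting a hyperbolic ball has a finite moment of order $d+1$. Then the expected number of components of $A_\Sigma$ of diameter at least $\eps$ is $O(\eps^{-d})$. Moreover, a.s., every nonempty relatively open subset of every component $C$ has Hausdorff dimension $\dimh C$.
\end{theorem}

\begin{proof}
Let $\mathcal Z$ consist of the closures of the regions into which the hyperplanes divide $\HH$. In the Klein model one sees that $n$ hyperplanes divide a ball into at most $(n+1)^{d+1}$ parts. So Theorem \ref{thm:convex} applies, and $A_\Sigma=\partial Z$ for the member $Z$ containing $o$. If $C$ has diameter at least $\eps$, then $H(C)$ has a vertex within distance $\log(1/\eps)+O(1)$ of $o$. There are $O(\eps^{-d})$ such vertices, and \eqref{eq:main} gives the first claim.

For a rational $t>0$, let $C_t$ be the closed set of points of $C$ all of whose neighbourhoods in $C$ have dimension greater than $t$. This definition is M\"obius equivariant, and $\dimh(C\setminus C_t)\le t$. If the second claim fails for $C$, then for some $t$ the set $C_t$ has at least two points and differs from $C$.

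Fix $t$. For every pair $(Z,C)$ with this property, let each $v\in H(C)$ send unit mass to all vertices within distance $a$ of its nearest point in the convex hull of $C_t$. By \eqref{eq:main}, the expected mass sent by $o$ is finite. But the nearest points stay bounded as $v$ tends to a point of $C\setminus C_t$, so some vertex receives infinite mass. By \eqref{eq:mtp}, a.s.\ there is no such pair.
\end{proof}

\section{Further remarks}\label{sec:remarks}

\emph{a)} By Theorem \ref{thm:unbounded}, the unbounded component is unique exactly when $N=1$. This holds for $d=2$ and $\gamma\le\gamma_c$, because by Theorem \ref{thm:gluing} each type crosses a square in both directions.

It also holds in every dimension if $\R^d\setminus A$ is disconnected with positive probability. In that case, by the unicoherence of $\R^d$, a single component $C$ of $A$ separates two open balls. Each type has a free continuum joining these balls, and this continuum must meet $C$.

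For general $d\ge3$ and $\gamma\le\gamma_c$, we have not been able to exclude several types that are all dense and never touch.

\emph{b)} Our proofs do not apply to fractal percolation on a grid. Theorem \ref{thm:convex} needs the full M\"obius group, or a cocompact lattice in it. The product of a Cantor set and an interval shows that self-similarity alone does not give finiteness. We do not know whether Theorems \ref{thm:finite} and \ref{thm:peano} hold for fractal percolation when $d\ge3$.

\emph{c)} The analogy with hyperbolic groups suggests a precise guess for the components. If $d\ge3$ and $A$ has topological dimension one, is every bounded nontrivial component a Menger curve? By Theorem \ref{thm:peano} and Anderson's characterization \cite{Anderson}, it remains to exclude local cut points and planar open subsets.

\emph{d)} The conjecture in \cite[\S5]{CORS}, that the porosity theorems of that paper extend to Poissonian cut-outs, is not addressed here. In view of Theorem \ref{thm:general}, one can also ask for the porosity spectrum of a single component, and whether it depends only on the type of the component.

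\end{document}
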